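\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\bb}{\mathrm{b}}
\newcommand{\step}[1]{\begin{center}{\bf #1}\end{center}}

\title{\boldmath Spin-up Instability of Quantum Corrected AdS Black Holes with Phantom Global Monopoles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
In this paper, we show that the quantum corrected AdS black hole with a phantom global monopole, which has been reported as stable on the basis of test-field quasinormal modes, is unstable. We begin by perturbing the monopole field together with the metric, treating the quantum correction as a passive effective source. This changes the spin-two Regge-Wheeler potential and makes the axial dipole dynamical. We then prove that the dipole has an exponentially growing mode for every black hole mass, every quantum correction $\alpha$, every $\Lambda\le0$ and every nonzero symmetry breaking scale $\eta$. Closed-form upper and lower bounds give the growth rate $16\pi\eta^2/(3r_h)$, where $r_h$ is the horizon radius, with a relative error $O(\eta^2)$ that is uniform in the other parameters. For $8\pi\eta^2<2$ and $|\Lambda|\alpha^2\le2$ there is no other growing axial mode. Furthermore, for $\alpha=\Lambda=0$ we prove that the instability is nonlinear: the full field equations have a solution which tends to the static black hole in the past and spontaneously acquires angular momentum.
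}

\begin{document}
\maketitle
\flushbottom

\section{Introduction}

Black holes (BHs) entered physics as exact solutions of General Relativity (GR), and they are now observed through gravitational waves \cite{ligo} and horizon-scale images \cite{eht}. Their classical description fails near the central singularity, which has motivated many quantum corrected geometries. Kazakov and Solodukhin \cite{DIK} obtained one by quantizing the spherically symmetric modes of the metric, and its AdS version was studied in Ref.~\cite{wu}. A different deformation is produced by a global monopole. An ordinary monopole creates a deficit of solid angle \cite{BV}, whereas a phantom monopole, whose kinetic term has the opposite sign, creates a surplus \cite{CJ}.

Quasinormal modes (QNMs) test whether such a BH can persist \cite{KZ}. With time dependence $e^{-i\omega t}$, a single mode with $\mathrm{Im}\,\omega>0$ makes it unstable. Ahmed, Al-Badawi and Sakall{\i} \cite{AAS} studied the BH carrying both deformations. They wrote down Regge-Wheeler (RW) potentials \cite{RW} for spins $0$, $1$ and $2$, and computed fundamental scalar and electromagnetic frequencies at $\Lambda=0$ by the WKB method. All of these were damped, from which they inferred that the BH returns to equilibrium for either type of monopole.

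Related studies have left the phantom case open. Without the monopole, a recent spectral computation detected no growing mode of the Kazakov-Solodukhin BH \cite{BDS}. For the ordinary monopole, Watabe and Torii \cite{WT} gave numerical evidence of stability under spherical and polar dipole perturbations, and Ref.~\cite{Gus} computed axial QNMs with the scalar field unperturbed. Nashed \cite{Nashed} derived coupled axial equations for a hedgehog scalar triplet with $\ell\ge2$, without a mode stability theorem. Stationary rotation was considered in Refs.~\cite{CJ,PW}. The closest precedents for our mechanism concern planar black branes. Davison \cite{Davison} observed, in the hydrodynamic limit of massive gravity, that a negative relaxation rate makes the momentum grow exponentially. Linear axion fields give the planar analogue of our master equations \cite{AW,DG}, and sound modes with phantom axions were examined in Ref.~\cite{sound}.

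Our objective is to decide the question for the BH of Ref.~\cite{AAS}, without the WKB approximation and without expanding the metric in the quantum correction. We find that with a phantom monopole it is always linearly unstable. The growing mode is an axial dipole that spins the BH up, and we bound its rate from both sides. For the classical BH with $\Lambda=0$, we also construct a solution of the nonlinear field equations that develops this mode. To our knowledge, neither the linear nor the nonlinear instability has been established before.

This paper is organized as follows: Sec.~\ref{sec2} describes the background and the field equations. In Sec.~\ref{sec3}, we derive the RW potential of the coupled system. Section~\ref{sec4} treats the growing QNMs, and Sec.~\ref{sec5} the nonlinear dynamics. Our conclusions are given in Sec.~\ref{sec6}.

\section{The Quantum-Corrected AdS BH and Its Monopole Field}\label{sec2}

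We use units $G=c=1$ and write $\Omega=d\theta^2+\sin^2\theta\,d\phi^2$. The line element of Ref.~\cite{AAS} is
\begin{equation}
ds^2=-\F\,dt^2+\frac{dr^2}{\F}+r^2\,\Omega,\qquad \F=\frac{f(r)}{r},\qquad
f=\varrho-2M-\xi\beta\,r-\frac{\Lambda}{3}\,\varrho^3, \label{metric}
\end{equation}
where $\varrho=\sqrt{r^2-\alpha^2}$ and $\beta=8\pi\eta^2>0$. Here $M>0$ is the mass parameter, $\alpha\ge0$ is the quantum correction, $\eta$ is the symmetry breaking scale and $\Lambda\le0$. For $\xi=1$ the monopole is ordinary, and we take $\beta<1$. For $\xi=-1$ it is phantom, and we put $\bb=1+\beta$.

We have
\begin{equation}
f(\alpha)=-(2M+\xi\beta\alpha),\qquad f'=\frac{r}{\varrho}\,(1-\Lambda\varrho^2)-\xi\beta\ \ge\ 1-\xi\beta>0 .
\end{equation}
Thus a horizon exists precisely when $2M+\xi\beta\alpha>0$, which we assume. It is the unique, simple zero $r_h>\alpha$ of $f$. In the phantom case,
\begin{equation}
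f(r)\ge \bb\,(r-r_h)\qquad\text{for } r\ge r_h. \label{flow}
\end{equation}

The monopole term in (\ref{metric}) is produced by a scalar triplet $\eta\,\mathbf n$ with $|\mathbf n|=1$, in the hedgehog configuration $\mathbf n=(\sin\theta\cos\phi,\sin\theta\sin\phi,\cos\theta)$. The field equations are
\begin{equation}
G_{\mu\nu}+\Lambda g_{\mu\nu}=\xi\beta\Big(\partial_\mu\mathbf n\cdot\partial_\nu\mathbf n-\tfrac12\,g_{\mu\nu}\,\partial_\lambda\mathbf n\cdot\partial^\lambda\mathbf n\Big)+8\pi T^{q}_{\mu\nu},\qquad \mathbf n\times\Box\mathbf n=0. \label{field}
\end{equation}
For $\alpha=0$ we have $T^q=0$, and (\ref{metric}) is an exact solution of the Einstein-sigma model \cite{BV,Gibbons}. For $\alpha>0$, the effective source $T^{q\,\mu}{}_\nu=\mathrm{diag}(-\rho_q,-\rho_q,p_q,p_q)$ is defined by requiring (\ref{metric}) to solve (\ref{field}). We adopt the usual prescription \cite{BDS} that this source has no axial degree of freedom of its own:
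\begin{equation}
\delta T^q_{\mu\nu}=p_q\,\delta g_{\mu\nu}\qquad\text{for axial perturbations}. \label{closure}
\end{equation}
At $\eta=0$ this prescription gives the spin-two potential of Ref.~\cite{AAS}. At $\alpha=0$ it is not needed.

\section{The Regge-Wheeler Potential of the Coupled System}\label{sec3}

In this section, we derive the axial master equations. Indices $i,j$ refer to the $(t,r)$ plane, with covariant derivative $\nabla_i$ and volume form $\epsilon_{tr}=1$. Indices $A,B$ refer to the unit sphere, with covariant derivative $D_A$. Let $X_A=\epsilon_A{}^B D_BY_\ell$ be an axial harmonic and $\mu^2=(\ell-1)(\ell+2)$. Because the hedgehog depends on the angles, it admits an axial perturbation. In the RW gauge,
\begin{equation}
\delta g_{iA}=r^2\A_i\,X_A,\qquad \delta g_{ij}=\delta g_{AB}=0,\qquad \delta\mathbf n=\chi\,X^AD_A\mathbf n .
\end{equation}
We define
\begin{equation}
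u=r^4\,(\partial_t\A_r-\partial_r\A_t),\qquad \lambda_\ell=(\ell-1)(\ell+2)+2\xi\beta. \label{defu}
\end{equation}
On a spherically symmetric background, the axial variation of the Einstein tensor is \cite{GS}
\begin{equation}
\delta G_{iA}-G^\theta{}_\theta\,\delta g_{iA}=\frac{\epsilon_{ij}\nabla^ju+\mu^2r^2\A_i}{2r^2}\,X_A,\qquad
\delta G_{AB}=\nabla^i(r^2\A_i)\,D_{(A}X_{B)} .
\end{equation}
The monopole has no tangential pressure. Its term in (\ref{field}) varies by $\xi\beta(\partial_i\chi-\A_i)X_A$ in the $iA$ components and by $2\xi\beta\chi D_{(A}X_{B)}$ in the $AB$ components. By (\ref{closure}), the contributions of $\Lambda$ and $T^q$ cancel the term $G^\theta{}_\theta\,\delta g_{iA}$. The linearized equations are therefore
\begin{align}
\epsilon_{ij}\nabla^ju+\lambda_\ell\,r^2\A_i&=2\xi\beta\,r^2\,\partial_i\chi, \label{E1}\\
\nabla^i(r^2\A_i)&=2\xi\beta\,\chi\qquad(\ell\ge2), \label{E2}\\
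\nabla^i\big[r^2(\partial_i\chi-\A_i)\big]&=\mu^2\chi. \label{E3}
\end{align}
The last one is the equation for $\mathbf n$. For $\ell\ge2$ and $\alpha=0$, this system has the form found in Ref.~\cite{Nashed}, with a canonical kinetic term.

\step{I. Higher multipoles}

Dividing (\ref{E1}) by $r^2$ and taking the curl removes $\chi$. Adding (\ref{E2}) and (\ref{E3}) removes $\A_i$. We obtain
\begin{equation}
\nabla^i\Big(\frac{\nabla_iu}{r^2}\Big)=\frac{\lambda_\ell}{r^4}\,u, \label{master}
\end{equation}
\begin{equation}
\nabla^i(r^2\nabla_i\chi)=\lambda_\ell\,\chi . \label{gold}
\end{equation}
Conversely, let $\lambda_\ell\ne0$, let $u$ and $\chi$ solve these two equations, and define $\A_i$ by (\ref{E1}). The curl of $\A_i$ then reproduces (\ref{defu}), and the divergence of $r^2\A_i$ gives (\ref{E2}) and (\ref{E3}). Hence every solution of the master equations is a solution of the full linearized system.

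With the tortoise coordinate $dx=dr/\F$ and $u=r\,\Psi(x)\,e^{-i\omega t}$, Eq.~(\ref{master}) becomes
\begin{equation}
H\Psi\equiv-\Psi_{xx}+\mathcal V\,\Psi=\omega^2\Psi,\qquad
\mathcal V=\F\left[\frac{\lambda_\ell+2\F}{r^2}-\frac{\F'}{r}\right]=\frac{\F}{r^3}\,(\lambda_\ell\,r+P), \label{RWeq}
\end{equation}
where
\begin{equation}
P=3f-rf'=2\varrho-\frac{\alpha^2}{\varrho}+\Lambda\alpha^2\varrho-2\xi\beta\,r-6M . \label{P}
\end{equation}
The spin-two potential of Ref.~\cite{AAS} has $\mu^2$ in place of $\lambda_\ell$. The response of the monopole thus adds the term $2\xi\beta\F/r^2$.

\step{II. The dipole}

For $\ell=1$, the vector $X^A$ generates a rotation, so Eq.~(\ref{E2}) is absent. There is also a residual gauge freedom $\A_i\to\A_i+\partial_i\zeta$, $\chi\to\chi+\zeta$, which we use to set $\chi=0$. Equation (\ref{E1}) reduces to
\begin{equation}
\epsilon_{ij}\nabla^ju=-2\xi\beta\,r^2\A_i . \label{dip}
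\end{equation}
Its divergence is (\ref{E3}), and its curl gives (\ref{master}) with $\lambda_1=2\xi\beta$. As before, every solution of (\ref{master}) yields a solution of the full system.

The variable $u$ is gauge invariant. For $X^A\partial_A=\partial_\phi$, the Komar angular momentum of the sphere $(t,r)$ is, at linear order,
\begin{equation}
J=-u/6 . \label{komar}
\end{equation}
Without the monopole, (\ref{dip}) forces $J$ to be constant, and $\A_t=-2J/r^3$ is the slowly rotating Kerr perturbation. With the monopole, $J$ obeys a wave equation.

\section{Growing Quasinormal Modes}\label{sec4}

In this section, we determine the QNMs of (\ref{RWeq}) in the upper half-plane. For $\Lambda=0$, the coordinate $x$ covers the real line and the modes are outgoing at infinity. For $\Lambda<0$, we take $x\in(-\infty,0)$ and impose $\Psi(0)=0$, together with $\chi\to0$. By (\ref{E1}), these conditions keep the boundary metric and the boundary value of $\mathbf n$ fixed. In both cases the modes are ingoing at the horizon.

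Equation (\ref{P}) shows that $\mathcal V$ is bounded and tends to zero at every infinite end of the $x$ interval. Hence $H$ is self-adjoint, its form domain is $H^1_0$, and its negative spectrum is discrete. A QNM with $\mathrm{Im}\,\omega>0$ is square integrable. It therefore has $\omega=i\sigma$, where $-\sigma^2$ is a negative eigenvalue of $H$, and each negative eigenvalue gives such a mode.

For real $\Psi=u/r$, an integration by parts (an $S$-deformation \cite{IK}) gives
\begin{equation}
Q[u]\equiv\int(\Psi_x^2+\mathcal V\Psi^2)\,dx=\int\frac{u_x^2}{r^2}\,dx+\lambda_\ell\int_{r_h}^\infty\frac{u^2}{r^4}\,dr,\qquad \|\Psi\|^2=\int\frac{u^2}{r^2}\,dx. \label{Q}
\end{equation}
This identity and those below extend from compactly supported functions to $H_0^1$. Indeed, $u_x/r=\Psi_x+\F\Psi/r$, and $\F/r$ is bounded for $\Lambda=0$. For $\Lambda<0$ it is $O(1/|x|)$ at the boundary, where Hardy's inequality applies.

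The corresponding form for (\ref{gold}) is $\int(r^2\F\chi'^2+\lambda_\ell\chi^2)\,dr$. Consequently, a multipole with $\lambda_\ell>0$ has no growing axial mode. For $\xi=1$, this covers every $\ell\ge1$. For $\xi=-1$, the situation is different.

\medskip\noindent{\bf Result 1.} {\it Let $\xi=-1$, and let $\ell\ge1$ satisfy $q\equiv-\lambda_\ell=2\beta-(\ell-1)(\ell+2)>0$, which is always true for $\ell=1$. Then (\ref{RWeq}) has a growing QNM $\omega=i\sigma$. The largest growth rate obeys
\begin{equation}
\frac{q}{3r_h}\sqrt{(1-\nu)\Big(1-\frac\nu2\Big)}\ \le\ \sigma\ <\ \frac{q}{3r_h},\qquad \nu=\frac{2q}{3\bb}, \label{bounds}
\end{equation}
where the lower bound applies when $\nu<1$. If $\alpha=0$, then also $\sigma>q\,\ell(\ell+1)/(12M)$. If $|\Lambda|\alpha^2\le2$, Eq.~(\ref{RWeq}) has exactly one growing mode.}

\step{I. Existence}

Fix an interior point $x_0$. Take $u=e^{\varepsilon(x-x_0)}$ for $x<x_0$ and $u=1$ for $x\ge x_0$. Then $\Psi=u/r$ lies in $H^1_0$, both for $\Lambda=0$ and for $\Lambda<0$. The first term of $Q$ is at most $\varepsilon/(2r_h^2)$, while the second tends to $-q/(3r_h^3)$ as $\varepsilon\to0$. Hence $Q<0$ for small $\varepsilon$, and $H$ has a lowest eigenvalue $-\sigma^2<0$ with a positive eigenfunction. By density, some compactly supported function also has $Q<0$. The instability therefore persists under any other self-adjoint condition at the AdS boundary.

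The horizon is a regular singular point of the radial equation, and the decaying solution is $e^{\sigma x}$ times a function that is analytic in $r$ and nonzero at $r_h$. In terms of $v=t+x$, the mode is thus $u=e^{\sigma v}U(r)$, with $U$ analytic and $U(r_h)\neq0$. By (\ref{E1}) with $\chi=0$, the metric perturbation is regular on the future horizon.

\step{II. Bounds on the growth rate}

Since $\int r^{-3}(u^2)_x\,dx=3\int r^{-4}u^2\,dr$, we can complete the square in (\ref{Q}):
\begin{equation}
Q[u]=\int\frac1{r^2}\Big(u_x-\frac{q}{3r}\,u\Big)^2dx-\frac{q^2}{9}\int\frac{u^2}{r^4}\,dx . \label{square}
\end{equation}
As $r>r_h$, this gives $Q>-(q/3r_h)^2\,\|\Psi\|^2$ for $\Psi\ne0$, which is the upper bound.

For the lower bound, we choose the function that annihilates the square,
\begin{equation}
u_0=\exp\Big(\frac q3\int^r\frac{dr}{f}\Big),\qquad u_0^2=(r-r_h)^\nu\,w(r).
\end{equation}
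By (\ref{flow}), $w$ is nonincreasing. Near the horizon $u_0$ decays like $e^{qx/3r_h}$. At infinity $u_0^2=O(r^\nu)$, and $u_0$ is bounded if $\Lambda<0$. Hence $u_0/r\in H^1_0$ for $\nu<1$. Using $(u_0^2)_x=2q\,u_0^2/(3r)$ and integrating by parts, we find
\begin{equation}
I_p\equiv\int\frac{u_0^2}{r^p}\,dx=\frac{3(p-1)}{2q}\int_{r_h}^\infty\frac{u_0^2}{r^p}\,dr,\qquad p=2,4 .
\end{equation}
Let $\langle\cdot\rangle$ be the average with weight $r^{-2}(r-r_h)^\nu\,dr$ on $(r_h,\infty)$. Both $r^{-2}$ and $w$ are nonincreasing, so Chebyshev's inequality gives
\begin{equation}
\frac{I_4}{I_2}=\frac{3\langle r^{-2}w\rangle}{\langle w\rangle}\ \ge\ 3\langle r^{-2}\rangle=\frac{3}{r_h^2}\,\frac{B(1+\nu,3-\nu)}{B(1+\nu,1-\nu)}=\frac{(1-\nu)(2-\nu)}{2r_h^2},
\end{equation}
where $B$ is Euler's beta function. The variational inequality $\sigma^2\ge(q^2/9)\,I_4/I_2$ now yields the lower bound in (\ref{bounds}).

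For $\alpha=0$, we use the analogue of the algebraically special solution \cite{Chandra}. Substituting $u=(r_1-r)\,e^{\kappa(t+x)}$ into (\ref{master}) gives the condition $P-2\kappa r_1r=-q(r_1-r)$. Since $P=2\bb r-6M$ and $2\bb-q=\ell(\ell+1)$, it holds for
\begin{equation}
r_1=\frac{6M}{q},\qquad \kappa=\frac{q\,\ell(\ell+1)}{12M}.
\end{equation}
Moreover $r_1>r_h$, because $q<2\bb$ and $r_h\le2M/\bb$. The function equal to $(r_1-r)e^{\kappa x}$ for $r<r_1$, and to zero beyond, has $Q=-\kappa^2\|\Psi\|^2$. It vanishes on an open set, so it is not an eigenfunction. Therefore $\sigma>\kappa$.

\step{III. Uniqueness}

Suppose that $|\Lambda|\alpha^2\le2$. From (\ref{P}),
\begin{equation}
P'-q=\mu^2+(2+\Lambda\alpha^2)\,\frac r\varrho+\frac{\alpha^2r}{\varrho^3}\ \ge\ 0,\qquad P(r_h)=-r_hf'(r_h)<0 .
\end{equation}
Hence $P$ has a unique zero $r_2>r_h$, and $(r-r_2)\,[P-q(r-r_2)]\ge0$. Let $u=(r-r_2)\,z$, where $z$ has compact support avoiding $r_2$. Using $(\F/r^2)'=-P/r^4$, we obtain
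\begin{equation}
Q[u]=\int\left\{\frac{\F\,(r-r_2)^2}{r^2}\,z'^2+\frac{(r-r_2)\,[P-q(r-r_2)]}{r^4}\,z^2\right\}dr\ \ge\ 0 .
\end{equation}
By density, $Q\ge0$ on the subspace $u(r_2)=0$, which has codimension one. Thus $H$ has at most one negative eigenvalue, and Result 1 is proved.

\subsection{Frequency of the dipole mode}

For $\ell=1$ we have $q=2\beta$ and $\nu=4\beta/(3\bb)$. The bounds (\ref{bounds}) give
\begin{equation}
\omega=i\,\frac{16\pi\eta^2}{3r_h}\,(1-\vartheta),\qquad 0<\vartheta<\frac{32\pi\eta^2}{3}, \label{rate}
\end{equation}
for all $M$, $\alpha$ and $\Lambda\le0$. At leading order in $\eta$, the quantum correction and the cosmological constant enter only through $r_h$. If $\beta<2$, all higher multipoles have $\lambda_\ell>0$. If also $|\Lambda|\alpha^2\le2$, the dipole, with its three orientations, is then the only growing axial mode. For $\alpha=\Lambda=0$ and any $\beta$, Result 1 reads
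\begin{equation}
\frac{\beta}{3M}<\sigma<\frac{\beta(1+\beta)}{3M}.
\end{equation}

The tables of Ref.~\cite{AAS} use $M=1$, $\eta=0.1$, $\Lambda=0$ and $0\le\alpha\le0.2$. For $\xi=-1$, these values give $1.598<r_h<1.61$, and (\ref{bounds}) yields
\begin{equation}
0.082<\mathrm{Im}\,\omega<0.105 .
\end{equation}
The damping rates listed there for the phantom case lie between $0.14$ and $0.16$. The BH therefore leaves equilibrium on a time scale comparable to that on which the test fields decay.

The rate (\ref{rate}) has a simple interpretation. On the horizon, the $v$ component of (\ref{dip}) is the torque law
\begin{equation}
\frac{dJ}{dv}=-\frac{\xi\beta}{3}\,r_h^2\,\omega_H,
\end{equation}
where $\omega_H=-\A_v(r_h)$ is the angular velocity of the horizon relative to the hedgehog. An ordinary monopole acts as a brake, while a phantom monopole pushes in the direction of rotation. Inserting the slow-rotation estimate $\omega_H\simeq2J/r_h^3$ reproduces the leading term of (\ref{rate}). Test fields do not couple to $J$ at linear order, so their spectra cannot reveal this effect.

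\section{Nonlinear Dynamics}\label{sec5}

In this section, we show that nonlinear terms do not remove the instability. We take $\xi=-1$ and $\alpha=\Lambda=0$, so that (\ref{field}) is a closed system and $r_h=2M/\bb$. In terms of $\tau=v-r/\bb$, the background is
\begin{equation}
g_0=-\bb\Big(1-\frac{r_h}r\Big)d\tau^2+\frac{2r_h}{r}\,d\tau\,dr+\frac1\bb\Big(1+\frac{r_h}r\Big)dr^2+r^2\Omega .
\end{equation}
Fix $0<r_0<r_h$. The slices $\Sigma=\{\tau=\text{const},\,r\ge r_0\}$ are spacelike and cross the future horizon. The boundary $r=r_0$ is spacelike and needs no boundary condition. We use Cartesian components on $\Sigma\subset\mathbb R^3$ and write $\|h\|_m=\|h\|_{H^m(\Sigma)}+\|\partial_\tau h\|_{H^{m-1}(\Sigma)}$.

Let $h_1$ be the growing dipole of Sec.~\ref{sec4}, with $X^A\partial_A=\partial_\phi$ and $\chi=0$. It is $e^{\sigma\tau}$ times a field that is analytic for $r\ge r_0$ and decays exponentially, with all derivatives, as $r\to\infty$. We choose its sign so that (\ref{komar}) is $J_1(r)\,e^{\sigma\tau}$ with $J_1>0$ for $r\ge r_h$.

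\medskip\noindent{\bf Result 2.} {\it For every $M>0$, $\eta\neq0$ and integer $m\ge5$, there are a time $\tau_0$ and an axisymmetric solution $(g,\mathbf n)$ of (\ref{field}) on $\{\tau\le\tau_0,\ r\ge r_0\}$ such that, as $\tau\to-\infty$,
\begin{equation}
\|g-g_0-h_1\|_m=O(e^{3\sigma\tau/2}),\qquad J(\tau,r)=J_1(r)\,e^{\sigma\tau}+O(e^{3\sigma\tau/2}). \label{ancient}
\end{equation}
Here $\mathbf n$ is the hedgehog and $J$ is the Komar angular momentum of a sphere of fixed radius $r$.}

\medskip
We follow Grenier's idea of constructing an approximate solution of very high order \cite{Grenier}, and then solve from the infinite past. Vacuum BHs were constructed from infinite time, with exponential decay, in Ref.~\cite{DHR}. The step specific to our problem is a choice of gauge whose violations obey a wave equation with no growing modes.

\step{I. Choice of gauge}

We keep $\mathbf n$ equal to the hedgehog, so that $\partial_\mu\mathbf n\cdot\partial_\nu\mathbf n=\Omega_{\mu\nu}$. The Einstein equations become $R_{\mu\nu}=-\beta\,\Omega_{\mu\nu}$. Let $\hat\Gamma$ be the connection of the product metric $-d\tau^2+dr^2+\Omega$, and set
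\begin{equation}
W^\mu(g)=g^{\lambda\rho}(\Gamma^\mu_{\lambda\rho}-\hat\Gamma^\mu_{\lambda\rho}),\qquad \Upsilon^\mu=W^\mu(g)-W^\mu(g_0).
\end{equation}
The angular components $W^A$ are minus the tension field of the map $\mathbf n$, and they vanish for $g_0$. Thus $\Upsilon^A=0$ is exactly the equation for $\mathbf n$. As in the usual wave gauge \cite{CB}, we consider the reduced equations
\begin{equation}
E_{\mu\nu}(g)\equiv R_{\mu\nu}-\nabla_{(\mu}\Upsilon_{\nu)}+\beta\,\Omega_{\mu\nu}=-\tfrac12\,g^{\lambda\rho}\partial_\lambda\partial_\rho g_{\mu\nu}+\mathcal B_{\mu\nu}(g,\partial g)=0. \label{red}
\end{equation}
The explicit position dependence of $\mathcal B$ is smooth and bounded with all derivatives. If $E=0$ and $\Upsilon=0$, then (\ref{field}) holds.

The divergence of the sigma-model stress tensor is $\nabla^\mu(\Omega_{\mu\nu}-\frac12g_{\mu\nu}\,\mathrm{tr}\,\Omega)=-\Omega_{\nu\mu}\Upsilon^\mu$. The Bianchi identity therefore gives, for any metric $g$,
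\begin{equation}
\Box\Upsilon_\nu+(R_{\nu\mu}+2\beta\,\Omega_{\nu\mu})\Upsilon^\mu=-2\nabla^\mu\big(E_{\mu\nu}-\tfrac12g_{\mu\nu}\,\mathrm{tr}\,E\big). \label{bianchi}
\end{equation}
On $g_0$ we have $R_{\nu\mu}+2\beta\Omega_{\nu\mu}=-R_{\nu\mu}$. The operator on the left is then the Hodge wave operator $-(dd^*+d^*d)$.

Let $L$ be the linearization of $E$ at $g_0$. The mode $h_1$ leaves $\Upsilon^\tau$ and $\Upsilon^r$ unchanged by parity, and it leaves $\Upsilon^A$ unchanged by (\ref{E3}). Hence $Lh_1=0$.

We denote by $\D$ the space of real, axisymmetric, $\tau$-independent tensor fields that contain finitely many multipoles, are analytic in $r$ on $[r_0,\infty)$, and lie in every $H^m(\Sigma)$. A field is said to be {\it of type $s$} if it is $e^{s\tau}$ times a polynomial in $\tau$ with coefficients in $\D$. In particular, $h_1$ is of type $\sigma$.

\step{II. Absence of growing gauge violations}

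We claim that a one-form $V$ of type $s>0$ with $(dd^*+d^*d)V=0$ on $g_0$ vanishes. The highest power of $\tau$ in $V$ gives a solution proportional to $e^{s\tau}$, so we may assume $\partial_\tau V=sV$.

Consider first a scalar wave or a Maxwell field with this time dependence. Its Killing energy on $\Sigma\cap\{r\ge r_h\}$ is finite and nonnegative. It is nonincreasing, because the flux into the horizon is nonnegative. It is also proportional to $e^{2s\tau}$. Hence it is zero, and the field vanishes for $r>r_h$.

Now $d^*V$ is a scalar wave, so it vanishes outside the horizon. Then $dV$ is a Maxwell field there and vanishes as well. Cartan's formula gives $sV=d\psi$ with $\psi=V(\partial_\tau)$, and $d^*V=0$ makes $\psi$ a scalar wave. Thus $V=0$ for $r>r_h$, and by analyticity $V=0$ for all $r\ge r_0$.

\step{III. The linear equation with a source}

Next we claim that, for every symmetric tensor $S$ of type $s_0>0$, the equation $Lh=S$ has a solution of type $s_0$. It suffices to treat $S=\tau^je^{s_0\tau}S_0$ with $S_0\in\D$ in a single multipole. We first replace $S$ by $e^{s\tau}S_0$, with $s$ complex, and look for $h\propto e^{s\tau}$. The vector $z(r)\in\mathbb C^d$ of its harmonic amplitudes, normalized so that the $L^2$ measure is $dr$, obeys
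\begin{equation}
\F z''+\Big(\frac{2s\,r_h}{r}+\mathsf M_1\Big)z'-\Big[\frac{s^2}{\bb}\Big(1+\frac{r_h}r\Big)+s\,\mathsf M_2+\mathsf M_3\Big]z=-2S_0. \label{ode}
\end{equation}
The matrices $\mathsf M_1,\mathsf M_2,\mathsf M_3$ are analytic in $r$, and they and their derivatives are $O(1/r)$.

The basic energy estimate for $L$, with the normal to the slices as multiplier, bounds the growth of $\|h\|_1$ by a fixed exponential. So for all large real $s$, the homogeneous equation has no nonzero solution with real and imaginary parts in $\D$. Take such a value $s_1>s_0$. Let $\mathcal U$ be a bounded connected neighborhood of $[s_0,s_1]$ whose closure lies in $\mathrm{Re}\,s>0$.

At $r_h$, Eq.~(\ref{ode}) has a singularity of the first kind. Differentiating it $p$ times determines $z^{(p+1)}(r_h)$ from the lower derivatives whenever $p\,\F'(r_h)+2s+\mathsf M_1(r_h)$ is invertible. This holds for all $p\ge0$, except at finitely many $s\in\mathcal U$, and we choose $s_1$ outside the exceptional set. Formal power series solutions at such a singularity converge \cite{CL}, and the majorant argument is locally uniform in $s$. The analytic solutions on any interval $[r_0,R]$ with $R>r_h$ are therefore parametrized affinely by $z(r_h)$, and they are meromorphic in $s$.

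On $[R,\infty)$, the operator in (\ref{ode}) differs from $\bb\,\partial_r^2-s^2/\bb$ by terms with coefficients $O(1/R)$. The latter operator is invertible from $H^2\cap H^1_0$ to $L^2$, uniformly for $s\in\mathcal U$. For large $R$, a Neumann series shows that the $H^2$ solutions are parametrized affinely by $z(R)$ and are holomorphic in $s$. By (\ref{ode}), they are analytic in $r$ and lie in every $H^m$.

Matching $z$ and $z'$ at $R$ gives $2d$ linear equations for the $2d$ parameters. Their determinant is meromorphic on $\mathcal U$. It is nonzero at $s_1$, since a null vector would give one of the excluded homogeneous solutions. We thus obtain a solution $z(s)$ that is meromorphic in $s$. The real part of the field with amplitudes
\begin{equation}
j!\ \mathop{\rm Res}_{s=s_0}\ \frac{e^{s\tau}z(s)}{(s-s_0)^{j+1}}
\end{equation}
is of type $s_0$ and solves $Lh=S$. A pole of $z$ at $s_0$ only raises the degree in $\tau$, so no nonresonance condition is needed.

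\step{IV. Approximate solutions}

We set $g_N=g_0+h_1+\dots+h_N$, with $h_k$ of type $k\sigma$. The terms of the Taylor expansion of $E$ about $g_0$ are rotationally covariant multilinear differential operators, with coefficients that are analytic and bounded with all derivatives. Applied to fields of types $k_1\sigma,\dots,k_p\sigma$, they give a field of type $(k_1+\dots+k_p)\sigma$. The part of $E(g_N)=0$ of type $k\sigma$ therefore reads $Lh_k=S_k$, where $S_k$ is built from $h_1,\dots,h_{k-1}$. Part III solves these equations successively for $k=2,\dots,N$.

The one-form $\Upsilon(g_N)$ has an expansion of the same kind. Suppose that its first nonzero term is of type $k\sigma$ with $k\le N$. The right side of (\ref{bianchi}) has no term of that type, so this term solves the Hodge wave equation on $g_0$. That contradicts Part II. Consequently, as $\tau\to-\infty$,
\begin{equation}
\|E(g_N)\|_m+\|\Upsilon(g_N)\|_m=O\big(e^{(N+1/2)\sigma\tau}\big)\qquad\text{for every } m. \label{err}
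\end{equation}

\step{V. The exact solution}

Fix $m\ge5$. We solve $E(g_N+w_T)=0$ with vanishing Cauchy data for $w_T$ at $\tau=-T$. This is a quasilinear wave system. It is locally well posed in the norm $\|\cdot\|_m$, and the solution continues while this norm stays small \cite{HKM,CB}. The spacelike inner boundary is handled by extending the data across $r_0$ and using the domain of dependence; its flux in the energy estimates has the favorable sign. By (\ref{red}), with $g=g_N+w_T$,
\begin{equation}
g^{\lambda\rho}\partial_\lambda\partial_\rho w_T=2E(g_N)+(g_N^{\lambda\rho}-g^{\lambda\rho})\,\partial_\lambda\partial_\rho g_N+2\big[\mathcal B(g,\partial g)-\mathcal B(g_N,\partial g_N)\big].
\end{equation}

There are constants $\varepsilon_0$ and $C$, depending only on $m$, $r_0$ and $g_0$, with the following property. Suppose that $\|w_T\|_m\le\varepsilon_0$, and that $g_N-g_0$ and its first two $\tau$ derivatives are at most $\varepsilon_0$ in $H^{m+1}$. Then the last two terms above are bounded in $H^{m-1}$ by a constant times $\|w_T\|_m$, and the standard energy estimate gives
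\begin{equation}
\|w_T(\tau)\|_m\le C\int_{-T}^\tau e^{C(\tau-\tau')}\,\|E(g_N)(\tau')\|_{H^{m-1}}\,d\tau' . \label{energy}
\end{equation}
We enlarge $C$ so that solutions of the homogeneous equation (\ref{bianchi}) on such metrics obey $\|\Upsilon(\tau)\|_1\le Ce^{C(\tau-\tau')}\|\Upsilon(\tau')\|_1$ for $\tau'\le\tau$.

The constant $C$ does not depend on $N$, so we can choose $N$ with $N\sigma\ge C$. For this $N$, the smallness condition on $g_N$ holds at all sufficiently early times. Equations (\ref{err}) and (\ref{energy}) give
\begin{equation}
\|w_T(\tau)\|_m\le K\,e^{(N+1/2)\sigma\tau}, \label{wbound}
\end{equation}
with $K$ independent of $T$. We take $\tau_0$ so negative that the right side is below $\varepsilon_0/2$ for $\tau\le\tau_0$. By continuity, $w_T$ then exists on $[-T,\tau_0]$ and obeys (\ref{wbound}). It is axisymmetric by uniqueness.

As $T\to\infty$, a subsequence converges weakly, and in $C^2$ on compact sets, to a field $w$ obeying (\ref{wbound}) for all $\tau\le\tau_0$. The metric $g=g_N+w$ solves $E(g)=0$. Hence $\Upsilon(g)$ solves (\ref{bianchi}) with zero right side. By (\ref{err}) and (\ref{wbound}),
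\begin{equation}
\|\Upsilon(\tau)\|_1\le Ce^{C(\tau-\tau')}\,O\big(e^{(N+1/2)\sigma\tau'}\big)\longrightarrow0\qquad\text{as }\tau'\to-\infty .
\end{equation}
Thus $\Upsilon=0$, and $(g,\mathbf n)$ solves the full field equations (\ref{field}). The first estimate in (\ref{ancient}) follows from the form of $g_N$. The Komar integral depends smoothly on $g$ and $\partial g$, and its linearization is (\ref{komar}), which gives the second estimate. This proves Result 2.

To see that this is an instability, decrease $\tau_0$ if necessary so that $J_0=J(\tau_0,2r_h)>0$. For any small $\varepsilon$, consider the slice at $\tau=-\sigma^{-1}\ln(1/\varepsilon)-c$, with a suitable constant $c$. It carries data that satisfy the constraints exactly and lie within $\varepsilon$ of the static data in $\|\cdot\|_m$. After a time $\sigma^{-1}\ln(1/\varepsilon)+O(1)$, their development contains a sphere with angular momentum $J_0$, and $J_0$ does not depend on $\varepsilon$. In a spherically symmetric spacetime the rotational Killing fields are hypersurface orthogonal, so the Komar integral vanishes on every axisymmetric sphere. The departure therefore cannot be absorbed by a change of coordinates or of mass.

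\section{Conclusions}\label{sec6}

In this study, we examined the stability of the quantum-corrected AdS BH with a global monopole, allowing the monopole to respond to axial perturbations. The system separated into two master equations, in which $(\ell-1)(\ell+2)$ is shifted by $16\pi\eta^2\xi$. The shift made the angular momentum of the BH a dynamical variable.

For the ordinary monopole, no axial mode grows. For the phantom monopole, we proved that the dipole grows for all parameter values that give a BH, at the rate (\ref{rate}). This reverses the conclusion drawn for the phantom case in Ref.~\cite{AAS}, although it does not affect the test-field frequencies computed there. For $\alpha=\Lambda=0$, we further showed that arbitrarily small perturbations of the full field equations can grow to a fixed size.

Our results concern a monopole of fixed modulus, which is the source for which the monopole term in (\ref{metric}) is exact. For $\alpha>0$ they rest on the prescription (\ref{closure}), and a nonlinear treatment would require a four-dimensional dynamical model of the correction. We have not studied the polar spectrum, which could contain further growing modes. Future work could address these points, extend Result 2 to $\Lambda<0$, and determine the end state of the spin-up.

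\section*{Data Availability Statement}

This work is analytical and has no associated data.

\end{document}
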